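\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}

\title{Brill--Noether theory for covers with prescribed ramification or scrollar invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

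\begin{document}

\begin{abstract}
Jensen and Ranganathan, completing work of Pflueger, computed the dimension of $W^r_d(C)$ for a general $k$-gonal curve. We show that their formula persists on loci of large codimension in the Hurwitz space. It holds for a general $k$-gonal cover with full monodromy when up to half of the ramification is prescribed, with arbitrary profiles over any number of points. The genus needed for $n$ totally ramified fibers is within a factor of two of the Riemann--Hurwitz bound. We also determine exactly which scrollar invariants are compatible with the component-by-component form of the formula. Both results come from an explicit linear system on an elliptic ruled surface, every smooth connected member of which satisfies the formula.
\end{abstract}

\maketitle

\section{Introduction}

Let $f\colon C\to\PP^1$ be a cover of degree $k\geq2$, where $C$ is a smooth connected complex projective curve of genus $g\geq1$. Let $W^r_d(C)$ be the variety of line bundles of degree $d$ with at least $r+1$ sections, and put $\rho(g,r,d)=g-(r+1)(g-d+r)$. Jensen and Ranganathan \cite[Theorem A]{JR} proved that a general $k$-gonal curve satisfies
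\begin{equation}\label{eq:JR}
\dim W^r_d(C)=\rho_k(g,r,d):=\max_{0\leq\ell\leq\min\{r,\,g-d+r-1\}}\bigl(\rho(g,r-\ell,d)-\ell k\bigr)
\end{equation}
whenever $r\geq 0$ and $g-d+r>0$. The upper bound is due to Pflueger \cite{Pf17}. Here and below, a set of negative dimension is empty.

This paper asks how special the cover can be without violating \eqref{eq:JR}. We work with a stronger form of the formula, which sees every component. For a bundle $E$ of rank $k$ on $\PP^1$, let $W^E(f)\subset\Pic(C)$ be the closed set of $L$ such that $f_*L$ is $E$ or a specialization of $E$. A bundle on $\PP^1$ is \emph{balanced} if the degrees of its summands differ by at most one. We call $f$ \textbf{Segre general} if
\[
\dim W^E(f)=g-h^1(\End E)
\]
for every $E$ that is a direct sum of two balanced bundles. A Segre general cover satisfies \eqref{eq:JR}, and each component of $W^r_d(C)$ then has dimension $\rho(g,r-\ell,d)-\ell k$ for some $\ell$; see Proposition~\ref{prop:formula}.

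The \emph{index} $R(\mu)$ of a partition $\mu$ of $k$ is $k$ minus its number of parts. The indices of the fibers of $f$ add up to $2(g+k-1)$. Given partitions $\mu_1,\dots,\mu_n$ of positive index, let $\cH_{g,k}(\mu_1,\dots,\mu_n)$ be the space of covers of genus $g$ with monodromy group $S_k$ that have these profiles over $n$ points and are simply branched elsewhere.

\begin{mainthm}\label{thm:A}
Suppose that
\[
\textup{(i)}\quad\sum_{i=1}^nR(\mu_i)\leq g+k-1\qquad\text{or}\qquad\textup{(ii)}\quad\sum_{i=3}^nR(\mu_i)\leq g-1.
\]
Then the Segre general covers form a nonempty open subset of $\cH_{g,k}(\mu_1,\dots,\mu_n)$. On this subset $\dim W^r_d(C)=\rho_k(g,r,d)$ for all $r\geq0$ and $d<g+r$.
\end{mainthm}

By a theorem of Kulikov \cite{Ku}, the space $\cH_{g,k}(\mu_1,\dots,\mu_n)$ is irreducible once there are at least $3(k-1)$ simple branch points. Under (i) this is automatic if $g\geq2k-2$, a range that contains every gonality below the generic one. In that range, then, \emph{the general cover with full monodromy satisfies \eqref{eq:JR} even when half of its ramification is prescribed}.

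Condition (ii) permits arbitrary profiles over $n$ points as soon as $g>(n-2)(k-1)$. No bound valid for all profiles can be smaller by more than a factor of two, since a cover with $n$ totally ramified fibers has $2g\geq(n-2)(k-1)$.

A second way to specialize a cover is to prescribe its \emph{scrollar invariants}. These are the integers $1\leq e_1\leq\dots\leq e_{k-1}$, with sum $g+k-1$, for which $f_*\cO_C=\cO\oplus\bigoplus_j\cO(-e_j)$. Here we obtain a complete answer.

\begin{mainthm}\label{thm:B}
Let $e_1\leq\dots\leq e_{k-1}$ be integers with sum $g+k-1$. There is a Segre general cover with these scrollar invariants if and only if
\[
ke_j>g+j\qquad\text{for }j=1,\dots,k-1.
\]
\end{mainthm}

Both theorems are deduced from a statement with no generality hypothesis. Let $\theta$ be the odd theta function of an elliptic curve $\CC/(\ZZ+\tau\ZZ)$. For $j\in\ZZ$ put $\vartheta_j(u)=\theta(u+j'/k)$, where $j'\in\{0,\dots,k-1\}$ is the residue of $j$. Call a polynomial $A=\sum_{j=0}^ga_jy^j$ \emph{admissible} if $a_0a_g\neq0$ and $A$ has no factor of the form $y^k-c$. The equation
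\[
\sum_{j=0}^ga_j\vartheta_j(u)y^j=0
\]
then defines an integral curve $C_A$ of arithmetic genus $g$ on a ruled surface, and $y^k\colon C_A\to\PP^1$ has degree $k$; see Section~\ref{sec:surface}.

\begin{mainthm}\label{thm:C}
For every $\tau$ and every admissible $A$ such that $C_A$ is smooth, the cover $C_A\to\PP^1$ is Segre general.
\end{mainthm}

\subsection{Context and motivation}
For a general cover, much more than \eqref{eq:JR} is now known. H.~Larson \cite{La21} and Cook-Powell and Jensen \cite{CPJ1,CPJ2} showed that all the loci $W^E(f)$ have the expected dimension. E.~Larson, H.~Larson and Vogt \cite{LLV} proved that they are normal, and irreducible when of positive dimension. These results remain true with two points of total ramification \cite{LLV}, and hence with arbitrary profiles over two points. Pflueger \cite{Pf26}, Aggarwal \cite{Ag}, and Bud and Haburcak \cite{BH} refine them by imposing vanishing at the totally ramified points. The number two reflects the two ends of the chain of elliptic curves on which the proofs are based. In Theorem~\ref{thm:A}, the number of special fibers may grow linearly with $g$.

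Farkas, Feyzbakhsh and Rojas \cite{FFR} found smooth curves satisfying \eqref{eq:JR} on elliptic K3 surfaces and on Halphen surfaces. On their K3 surfaces they prove the formula for a general member of the linear system, and its emptiness part for every integral member. Theorem~\ref{thm:C} gives the whole formula for every smooth curve $C_A$. In this respect it parallels Bayer's theorem \cite{Ba} for K3 surfaces of Picard rank one. Having every member is what lets us impose many conditions on the curve. Special covers of degree three and four are studied in \cite{LaTrig,Lin26}, and the possible scrollar invariants of smooth covers in \cite{VV}. Sums of two balanced bundles are the \emph{tame} splitting types of Lin \cite{Lin25}.

Our results have two limitations. First, we do not know whether the factor of two can be removed from Theorem~\ref{thm:A} when $g\geq2k-2$. Some hypothesis is necessary: Example~\ref{ex:failure} gives components with monodromy $S_k$ on which \eqref{eq:JR} fails everywhere. Second, we make no claim about $W^E(f)$ for other bundles $E$. Such loci can be too large on the curves $C_A$, as Section~\ref{sec:example} shows.

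\subsection{Approach and techniques}
Suppose that $f$ is totally ramified at $p$ and $q$. To a line bundle $L$ of degree $g-1$ we attach the number
\[
\nu(L)=\sum_{j=0}^{k-1}h^0\bigl(L(jp-jq)\bigr).
\]
We show that $f$ is Segre general if each locus $\{\nu\geq c\}$ has codimension at least $c$. The count behind this is a cohomological counterpart of Pflueger's count of symbols in a strip of a tableau \cite{Pf17}. The condition on $\nu$ is open, and it survives gluing curves end to end, as does Pflueger's finer notion of $k$-general transmission \cite{Pf26}.

The curve $C_A$ has degree $g$ over the elliptic curve, and $p-q$ is pulled back from that curve. All direct images of line bundles to the elliptic curve turn out to be semistable. So the theta divisor meets each orbit of the elliptic curve in only $g$ points. Together with the ampleness of the theta divisor, this bounds the loci $\{\nu\geq c\}$. A profile of index $R$ can be imposed on some $C_A$ of genus at most $R$, and Theorem~\ref{thm:A} follows by gluing.

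The curves themselves are not new. They are spectral curves of the elliptic Ruijsenaars--Schneider system, where the $g$ zeros of the theta function are the positions of the particles \cite{KZ}. Farkas and Tarasca \cite{FT} used the same linear system, with $p-q$ of infinite order, to construct Brill--Noether general twice marked curves. Earlier, Treibich \cite{Tr} studied the Brill--Noether condition for the analogous tangential covers.

Sections~\ref{sec:segre} and~\ref{sec:theta} reduce Segre generality to the condition on $\nu$. Theorems~\ref{thm:C}, \ref{thm:B} and~\ref{thm:A} are proved in Sections~\ref{sec:surface}, \ref{sec:scrollar} and~\ref{sec:ramification}.

\section{Subbundles of direct images}\label{sec:segre}

\subsection{Splitting loci}
We recall three facts; see \cite{La21}.
\begin{enumerate}
\item Let $E'$ and $E$ have the same rank and degree. Then $E'$ is a specialization of $E$ if and only if, for every $i$, the sum of the $i$ largest degrees of summands is at least as large for $E'$ as for $E$.
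\item The closure of $E$ has codimension $h^1(\End E)$ in the smooth stack of bundles. Hence, for any $f$, each component of $W^E(f)$ has dimension at least $g-h^1(\End E)$.
\item If $h^1(\End E)\leq g$, then $W^E(f)$ is nonempty for a general cover \cite[Theorem 1.2]{La21}. Every cover is a limit of general ones, so by properness it is nonempty for all $f$.
\end{enumerate}
Segre generality is therefore a collection of upper bounds, and when it holds the loci in question are of pure dimension.

\subsection{Segre loci}
For $1\leq n\leq k-1$ and $c,d\in\ZZ$, define the closed set
\[
V^{n,c}_d(f)=\{L\in\Pic^d(C): f_*L\text{ has a subbundle $F$ of rank $n$ with }\chi(F)\geq c\},
\]
and put
\[
u(n,c,d)=kc-n(d-g+1)-n(k-n).
\]
Let $F$ and $G$ be the balanced bundles of ranks $n$ and $k-n$ with $\chi(F)=c$ and $\chi(G)=d-g+1-c$. Riemann--Roch gives $u(n,c,d)=-\chi(F^\vee\otimes G)$. If no summand of $G$ has larger degree than a summand of $F$, then (1) shows that
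\begin{equation}\label{eq:VW}
V^{n,c}_d(f)=W^{F\oplus G}(f).
\end{equation}
If every summand of $F$ has strictly larger degree than every summand of $G$, then moreover
\begin{equation}\label{eq:u}
h^1(\End(F\oplus G))=u(n,c,d).
\end{equation}

\begin{lemma}\label{lem:segre}
A cover $f$ is Segre general if and only if $\dim V^{n,c}_d(f)\leq g-u(n,c,d)$ for all $n,c,d$. This is an open condition in families of covers.
\end{lemma}

\begin{proof}
Let $f$ be Segre general. We may assume that $u(n,c,d)>0$. The slope of $F$ then exceeds that of $G$ by more than one, so \eqref{eq:VW} applies. The bound follows because $h^1(\End(F\oplus G))\geq-\chi(F^\vee\otimes G)$.

Conversely, assume the bounds, and let $E$ be a sum of two balanced bundles. If $E$ is balanced there is nothing to prove. Otherwise let $e$ be the smallest degree of a summand. Let $G$ collect the summands of degree at most $e+1$, and let $F$ collect the others. Both are balanced, and \eqref{eq:VW} and \eqref{eq:u} give the required bound on $W^E(f)$.

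For openness, twisting by $f^*\cO(1)$ reduces us to $0\leq d<k$. The loci decrease as $c$ grows, so it is enough to consider $0<u(n,c,d)\leq g+k$. These finitely many conditions are open by semicontinuity of fiber dimension.
\end{proof}

\begin{proposition}\label{prop:formula}
If $f$ is Segre general, then \eqref{eq:JR} holds. Moreover, each component of $W^r_d(C)$ has dimension $\rho(g,r-\ell,d)-\ell k$ for one of the values of $\ell$ in \eqref{eq:JR}.
\end{proposition}

\begin{proof}
Put $a=r+1$, $b=g-d+r$ and $Q(\ell)=(a-\ell)(b-\ell)+k\ell$. Then $\rho(g,r-\ell,d)-\ell k=g-Q(\ell)$. By Serre duality we may assume that $a\leq b$. We claim that
\[
W^r_d(C)=\bigcup_{n=1}^{\min\{a,k-1\}}V^{n,a}_d(f).
\]
The right side is contained in the left because $h^0(F)\geq\chi(F)$. If $L\in W^r_d(C)$, then $h^1(L)>0$, so $f_*L$ has at most $k-1$ summands of nonnegative degree. Let $n$ be the smaller of their number and $a$. The $n$ largest summands form a subbundle with $\chi\geq a$, which proves the claim.

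For $c=a$ and $n\leq a$, the balanced bundle $F$ has nonnegative summands and $G$ has negative summands. By \eqref{eq:VW} and \eqref{eq:u}, the locus $V^{n,a}_d(f)$ has pure dimension $g-u(n,a,d)=g-Q(a-n)$. The values of $\ell$ that do not arise in this way have $a-\ell\geq k$. For them,
\[
Q(\ell+1)-Q(\ell)=k+1-(a-\ell)-(b-\ell)<0,
\]
so they do not affect the maximum in \eqref{eq:JR}.
\end{proof}

\section{Theta divisors of twice marked curves}\label{sec:theta}

\subsection{A numerical condition}
Let $C$ be an integral projective curve of arithmetic genus $g$, and let $p,q$ be distinct smooth points. Write $\overline J(C)$ for the projective scheme of torsion-free sheaves $I$ of rank one with $\chi(I)=0$. For smooth $C$ this is $\Pic^{g-1}(C)$. The function
\[
\nu(I)=\sum_{j=0}^{k-1}h^0\bigl(I(jp-jq)\bigr)
\]
is upper semicontinuous on $\overline J(C)$.

\begin{definition}
The marked curve $(C,p,q)$ is \textbf{theta general} if
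\[
\dim\{I\in\overline J(C):\nu(I)\geq c\}\leq g-c\qquad\text{for all }c\geq1.
\]
A cover of degree $k$ is theta general if it is totally ramified at points $p$ over $\infty$ and $q$ over $0$, and $(C,p,q)$ is theta general.
\end{definition}

Only the values $c\leq g+1$ matter. The relative compactified Jacobian of a projective family of integral curves is proper \cite{AK}. Hence theta generality is open in such families.

\begin{proposition}\label{prop:theta}
A smooth theta general cover is Segre general.
\end{proposition}

\begin{proof}
Let $L\in V^{n,c}_d(f)$, with subbundle $F\subset f_*L$, and put $\chi=d-g+1$. For $a,b\in\ZZ$, let $F_{a,b}\subset f_*\bigl(L(ap+bq)\bigr)$ be the subbundle with the same generic fiber as $F$. Since $f(p)\neq f(q)$, we can write
\[
\chi(F_{a,b})=\chi(F)+\varphi_p(a)+\varphi_q(b).
\]
Each of the functions $\varphi=\varphi_p,\varphi_q$ vanishes at $0$ and has increments in $\{0,1\}$. Since $kp$ and $kq$ are fibers of $f$, each also satisfies $\varphi(a+k)=\varphi(a)+n$.

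It follows that $\varphi(a)\geq\max\{0,a-k+n\}$ for $0\leq a<k$, so $\sum_{a=0}^{k-1}\varphi(a)\geq\binom n2$. Shifting the range of summation up by one adds $n$. Thus
\[
\sum_{a=t}^{t+k-1}\varphi(a)\geq\binom n2+nt\qquad\text{for all }t\in\ZZ.
\]
The line bundle $L(-\chi q)$ has degree $g-1$, and
\[
\nu\bigl(L(-\chi q)\bigr)\geq\sum_{a=0}^{k-1}\chi(F_{a,-\chi-a})\geq kc+n(n-1)+n(-\chi-k+1)=u(n,c,d).
\]
So a translate of $V^{n,c}_d(f)$ lies in $\{\nu\geq u(n,c,d)\}$. Now apply Lemma~\ref{lem:segre}.
\end{proof}

\subsection{Gluing}
\begin{proposition}\label{prop:glue}
Let $f_1,f_2$ be smooth theta general covers of degree $k$ and genera $g_1,g_2$. Then there is a smooth theta general cover $f$ of degree $k$ and genus $g_1+g_2$ with the following properties. Its list of profiles over $\CC^*$ is the concatenation of the lists for $f_1$ and $f_2$, and its monodromy group contains copies of both of theirs.
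\end{proposition}

\begin{proof}
Identify $q_1\in C_1$ with $p_2\in C_2$, and glue the targets likewise. The result is an admissible cover, which we smooth as in \cite{HM}. Choose coordinates $z,w$ on the two branches in which the maps are $z^k$ and $w^k$. Replace the nodes by $zw=t$ in the source and $z^kw^k=t^k$ in the target. We obtain a family over a disc, with smooth total space and with sections $p,q$ through $p_1,q_2$. For $t\neq0$ the fiber is a cover of $\PP^1$ with the stated genus, profiles and monodromy.

It remains to check theta generality. The special fiber is of compact type, so the relative Picard variety of multidegree $(g_1-1,g_2)$ is proper over the disc. The line bundle $M=\cO(p-q+C_1)$ on the total space restricts to $\cO(p_i-q_i)$ on $C_i$. The function
\[
L\longmapsto\sum_{j=0}^{k-1}h^0(L\otimes M^j)
\]
is upper semicontinuous on the relative Picard variety, and it equals $\nu$ for $t\neq0$.

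On the special fiber, put $L_1=L|_{C_1}$ and $L_2=L|_{C_2}(-p_2)$, so that $L_i\in\Pic^{g_i-1}(C_i)$. The exact sequence $0\to L_2\to L\to L_1\to0$ bounds our function by $\nu(L_1)+\nu(L_2)$. The locus where it is at least $c$ is therefore contained in
\[
\bigcup_{c_1+c_2=c,\ c_i\geq0}\{\nu(L_1)\geq c_1\}\times\{\nu(L_2)\geq c_2\},
\]
which has dimension at most $g_1+g_2-c$. The same bound then holds for small $t$.
\end{proof}

\section{Curves on an elliptic ruled surface}\label{sec:surface}

\subsection{The linear system}
Put $X=\CC/(\ZZ+\tau\ZZ)$ and $\zeta=e^{2\pi i/k}$. Let $S$ be the quotient of $\CC\times\PP^1$ by
\[
(u,y)\mapsto(u+1,y),\qquad(u,y)\mapsto(u+\tau,\zeta y).
\]
The projection $\pi\colon S\to X$ is a ruled surface, with disjoint sections $\Sigma_0=\{y=0\}$ and $\Sigma_\infty=\{y=\infty\}$. The coordinate $y$ is a rational section of $\pi^*P$, where $P\in\Pic^0(X)$ has order exactly $k$. The form $du\wedge dy/y$ shows that $\omega_S=\cO(-\Sigma_0-\Sigma_\infty)$.

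The function $x=y^k$ is a morphism $S\to\PP^1$. Its fibers over $0$ and $\infty$ are $k\Sigma_0$ and $k\Sigma_\infty$. A choice of $k$th root identifies any other fiber with $X'=\CC/(\ZZ+k\tau\ZZ)$.

The function $\theta$ has simple zeros at the lattice points and no other zeros. Its transformation law gives
\[
\vartheta_j(u+1)=-\vartheta_j(u),\qquad\vartheta_j(u+\tau)=-e^{-\pi i\tau-2\pi iu}\zeta^{-j}\vartheta_j(u).
\]
Hence $\vartheta_0,\dots,\vartheta_{k-1}$ are sections of a single line bundle $\cN$ of degree $k$ on $X'$. They are eigenvectors for translation by $\tau$ with distinct eigenvalues, so they form a basis of $H^0(\cN)$. Their zeros are simple, and no two of them have a common zero.

Let $A=\sum_{j=0}^ga_jy^j$ have degree $g\geq1$, and write it as $\sum_{j=0}^{k-1}y^jA_j(y^k)$. By the transformation law, the zero locus of
\[
F_A=\sum_{j=0}^ga_j\vartheta_j(u)y^j=\sum_{j=0}^{k-1}y^jA_j(x)\vartheta_j(u)
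\]
is a divisor $C_A$ on $S$. It has degree $g$ on the rulings and degree $1$ on $\Sigma_0$ and $\Sigma_\infty$. Admissibility of $A$ says precisely that $C_A$ contains no component of a fiber of $x$.

\begin{lemma}\label{lem:integral}
If $A$ is admissible, then $C_A$ is integral of arithmetic genus $g$, and $\pi\colon C_A\to X$ is finite of degree $g$. The curve meets $\Sigma_\infty$ and $\Sigma_0$ transversally, at smooth points $p$ and $q$. On $C_A$, the divisor of $x$ is $kq-kp$, and $\pi^*P\cong\cO(q-p)$.
\end{lemma}

\begin{proof}
Every component of $C_A$ dominates $\PP^1$, and therefore meets $\Sigma_0$ positively. Since $C_A\cdot\Sigma_0=C_A\cdot\Sigma_\infty=1$, the curve is integral and meets both sections transversally. It has degree $g\geq1$ on the rulings, so it is finite over $X$. Numerically, $C_A$ is $g\Sigma_0$ plus a ruling. Thus $C_A^2=2g$ and $C_A\cdot\omega_S=-2$, and adjunction gives the genus. Finally, the divisor of $y$ on $C_A$ is $q-p$.
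\end{proof}

\subsection{Direct images on the elliptic curve}
\begin{proposition}\label{prop:semistable}
Let $A$ be admissible and let $I\in\overline J(C_A)$. Then $\pi_*I$ is semistable, and
\begin{equation}\label{eq:count}
\sum_{N\in\Pic^0(X)}h^0(I\otimes\pi^*N)\leq g.
\end{equation}
\end{proposition}

\begin{proof}
The bundle $W=\pi_*I$ has rank $g$ and degree $\chi(I)=0$. Its subsheaf $W'=\pi_*(I(-p))$ has colength one, and multiplication by $y$ is a map
\[
y\colon W'\to W\otimes P.
\]
After a rational trivialization of $P$, the element $y$ generates the function field of $C_A$ over that of $X$. Consequently no proper nonzero subspace of the generic fiber of $W$ is stable under $y$.

Suppose that $W$ is not semistable. Let $W_{>0}\subset W_{\geq0}$ be the steps of its Harder--Narasimhan filtration that collect the positive and the nonnegative slopes. Since $\deg W=0$, both are proper and nonzero.

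If $W_{>0}\subset W'$, then comparison of slopes shows that $y$ maps $W_{>0}$ into $W_{>0}\otimes P$. This is a contradiction.

Otherwise $W_{>0}\cap W'$ has colength one in $W_{>0}$. Every nonzero quotient bundle of $W_{>0}$ has degree at least $1$, so every quotient bundle of $W_{>0}\cap W'$ has degree at least $0$. Since $W_{>0}+W'=W$, there is an exact sequence
\[
0\to W_{>0}\cap W'\to W_{\geq0}\cap W'\to W_{\geq0}/W_{>0}\to0.
\]
Thus all slopes of $W_{\geq0}\cap W'$ are nonnegative, and $y$ maps this sheaf into $W_{\geq0}\otimes P$. This is again a contradiction.

So $W$ is semistable. By Atiyah \cite{At}, it is an iterated extension of $g$ line bundles of degree zero. Each of them has a section after twisting by exactly one $N\in\Pic^0(X)$, which gives \eqref{eq:count}.
\end{proof}

\begin{theorem}\label{thm:every}
If $A$ is admissible, then $(C_A,p,q)$ is theta general.
\end{theorem}

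\begin{proof}
For any integral curve, the locus $\{I:h^0(I)>0\}$ is the support of an ample Cartier divisor on the compactified Jacobian \cite{So}. The same is then true of its translates
\[
\Theta_N=\{I\in\overline J(C_A):h^0(I\otimes\pi^*N)>0\},\qquad N\in\Pic^0(X).
\]
Let $Z$ be a component of $\{\nu\geq c\}$, of dimension $z$. Choose distinct $N_1,\dots,N_z\in\Pic^0(X)$ that are not powers of $P$. By ampleness there is a point
\[
I\in Z\cap\Theta_{N_1}\cap\dots\cap\Theta_{N_z}.
\]
By Lemma~\ref{lem:integral}, the $k$ distinct powers of $P$ contribute $\nu(I)\geq c$ to the sum \eqref{eq:count}. The $N_i$ contribute at least $z$. Hence $c+z\leq g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Combine Theorem~\ref{thm:every} with Proposition~\ref{prop:theta}.
\end{proof}

\section{Extended example: a tetragonal curve of genus 11}\label{sec:example}

Take $k=4$ and $A=1+y^{11}$. Then $C=C_A$ is the smooth curve
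\[
y^{11}=-\theta(u)/\theta(u+\tfrac34).
\]
We follow the argument in two cases.

A line bundle $L\in W^2_7(C)$ would give four line bundles $L(jp+(3-j)q)$ of degree $10$, for $0\leq j\leq3$. Each would have at least three sections. Their total of $12$ violates \eqref{eq:count}. So $W^2_7(C)$ is empty, in agreement with $\rho_4(11,2,7)=-1$.

Now let $L\in W^2_9(C)$. The bundles $L(2q-p)$, $L(q)$, $L(p)$ and $L(2p-q)$ have at least $2$, $3$, $3$ and $2$ sections. This leaves room in \eqref{eq:count} for only one more term. A surface in $W^2_9(C)$ would contain a point lying on two further translates of the theta divisor, so $\dim W^2_9(C)\leq1=\rho_4(11,2,9)$.

The curve is nevertheless special. Lemma~\ref{lem:tschirn} below shows that its scrollar invariants are $(4,4,6)$. For $E=f_*\cO_C$ we get $h^1(\End E)=13>g$, although $W^E(f)$ is nonempty. Theorem~\ref{thm:C} therefore does not extend to sums of three balanced bundles.

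\section{Covers with prescribed scrollar invariants}\label{sec:scrollar}

Write $g=km-c$ with $m\geq1$ and $0\leq c\leq k-1$. Put
\[
\cA=x_*\bigl(\omega_S(C_A)\bigr)\otimes\cO([0]+[\infty]).
\]
This bundle depends only on the degree $g$ of $A$, and we can describe it explicitly.

Over $\CC^*$, the sections of $\cO(C_A)$ are the finite sums $\sum_{j\in\ZZ}c_j\vartheta_jy^j$. Such a sum vanishes along $\Sigma_0$ when all its exponents are at least $1$, and along $\Sigma_\infty$ when they are at most $g-1$. Sorting the exponents by residue gives $\cA=\bigoplus_{j\in\ZZ/k}\cL_j$, where $H^0(\cL_j)$ is spanned by the terms with exponents in $[1-k,g+k-1]$ that are congruent to $j$. Counting these, we find
\[
\cA\cong\cO(m)^{c+1}\oplus\cO(m+1)^{k-c-1},\qquad\cL_0\cong\cL_g\cong\cO(m).
\]
The summands $\cL_0$ and $\cL_g$ coincide exactly when $c=0$.

\begin{lemma}\label{lem:tschirn}
The sections $F_A$ with $A$ admissible are precisely the nowhere vanishing sections of $\cA$ whose values at $0$ and $\infty$ lie in $\cL_0$ and $\cL_g$ respectively. If $A$ is admissible and $C_A$ is smooth, with scrollar invariants $e_j$, then $\cA/\cO F_A\cong\bigoplus_j\cO(e_j)$.
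\end{lemma}

\begin{proof}
The conditions at $0$ and $\infty$ say that only exponents in $[0,g]$ occur. Nonvanishing at $0$ and $\infty$ then says that $a_0a_g\neq0$. Nonvanishing at $x_0\in\CC^*$ says that $y^k-x_0$ does not divide $A$.

We have $x_*\omega_S=\cO(-[0]-[\infty])$. Push forward the sequence $0\to\omega_S\to\omega_S(C_A)\to\omega_{C_A}\to0$ and twist by $\cO(2)$. This gives an injection
\[
\cA/\cO F_A\hookrightarrow(x_*\omega_{C_A})(2)=\cO\oplus\bigoplus_j\cO(e_j).
\]
The summands of the source have degree at least $m\geq1$, so the image lies in $\bigoplus_j\cO(e_j)$. Both bundles have rank $k-1$ and degree $g+k-1$, so they are equal.
\end{proof}

\begin{lemma}\label{lem:bertini}
Let $A$ be admissible. For general constants $\lambda_j$, the polynomial $A'=\sum_j\lambda_jy^jA_j(y^k)$ is admissible, the curve $C_{A'}$ is smooth, and $\cA/\cO F_{A'}\cong\cA/\cO F_A$.
\end{lemma}

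\begin{proof}
The sections $F_A$ and $F_{A'}$ differ by a diagonal automorphism of $\cA$, so only smoothness needs proof. By Lemma~\ref{lem:integral} it suffices to work over $x\in\CC^*$. The $A_j$ have no common root and $g\geq1$, so at least two of them are nonzero. Distinct $\vartheta_j$ have no common zero. Hence the linear system spanned by the $y^jA_j(x)\vartheta_j$ has finitely many base points. At each base point some $A_j$ is nonzero, and the corresponding member is smooth there because $\vartheta_j$ has simple zeros. Bertini's theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Suppose that $f$ is Segre general with scrollar invariants $e_j$. For $j\leq k-2$, consider the subbundle $\cO\oplus\cO(-e_1)\oplus\dots\oplus\cO(-e_j)$ of $f_*\cO_C$. The corresponding Segre locus is nonempty, so Lemma~\ref{lem:segre} gives
\[
g\geq u\bigl(j+1,\ j+1-(e_1+\dots+e_j),\ 0\bigr)=(j+1)(g+j)-k(e_1+\dots+e_j).
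\]
Thus $k(e_1+\dots+e_j)\geq j(g+j+1)$. This inequality also holds for $j=k-1$, where the sum is $g+k-1$. Since $e_j$ is the largest term, $ke_j\geq g+j+1$.

Conversely, assume that $ke_j>g+j$ for all $j$. Then every $e_j$ is at least $m$, and $e_j=m$ forces $j<c$. So the number $s$ of indices with $e_j=m$ satisfies $s\leq\max\{0,c-1\}$.

Let $d_1\leq\dots\leq d_k$ be the degrees of the summands of $\cA$, and let $X_0,X_1$ be homogeneous coordinates on $\PP^1$. Define a map $\cA\to\bigoplus_j\cO(e_j)$ by sending $(v_1,\dots,v_k)$ to the vector with $j$th entry
\[
v_j\quad(j\leq s),\qquad\qquad X_0^{e_j-d_j}v_j-X_1^{e_j-d_{j+1}}v_{j+1}\quad(j>s).
\]
This map is surjective, and its kernel has degree zero. The kernel is generated by the nowhere vanishing section $v$ with $v_i=0$ for $i\leq s$ and
\[
v_i=\prod_{s<j<i}X_0^{e_j-d_j}\prod_{i\leq j<k}X_1^{e_j-d_{j+1}}\qquad(i>s).
\]
The component $v_{s+1}$ is nonzero of degree $m$. If $c\geq1$, then $v_{s+2}$ also has degree $m$. It is not proportional to $v_{s+1}$, because $e_{s+1}>d_{s+1}$.

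Make a general change of coordinate on $\PP^1$. The projections of $v(0)$ and $v(\infty)$ to the block $\cO(m)^{c+1}$ are then nonzero, and they are linearly independent if $c\geq1$. An element of $\mathrm{GL}_{c+1}$ moves them into $\cL_0$ and $\cL_g$. A map $\cO(m)\to\cO(m+1)$ can take arbitrary values at two points. So a further unipotent automorphism of $\cA$ makes the components of $v$ in $\cO(m+1)^{k-c-1}$ vanish at $0$ and $\infty$.

By Lemma~\ref{lem:tschirn}, we now have $v=F_A$ for an admissible $A$. By Lemma~\ref{lem:bertini}, we may assume that $C_A$ is smooth. It has the required scrollar invariants by Lemma~\ref{lem:tschirn}, and it is Segre general by Theorem~\ref{thm:C}.
\end{proof}

\begin{remark}
The criterion is nearly sharp even for the bare formula \eqref{eq:JR}. Theorem~\ref{thm:B} applies whenever $ke_1\geq g+k$. If instead $ke_1\leq g-k$, then \eqref{eq:JR} fails for every cover with these invariants. Indeed, $f^*\cO(e_1)$ lies in $W^r_d(C)$ for $r=e_1+1$ and $d=ke_1$. The function $Q$ from the proof of Proposition~\ref{prop:formula} is decreasing on $\{0,\dots,r\}$, so $\rho_k(g,r,d)=d-kr=-k$.
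\end{remark}

\section{Covers with prescribed ramification}\label{sec:ramification}

\subsection{Local deformations}
We deform covers one disc at a time. Suppose that, over a small disc $D\subset\PP^1$, a piece of a finite cover is given by a monic polynomial $w(x,u)$ in $u$ and is \'etale away from the center. After a small perturbation of the coefficients of $w$, it is still the same \'etale cover over an annulus near $\partial D$. It can therefore be glued back to the rest of the curve. This produces a flat projective family of covers, to which the openness statements of Sections~\ref{sec:segre} and~\ref{sec:theta} apply.

For a partition $\mu=(m_1,\dots,m_t)$ of $k$, say that a divisor on $X'$ has \emph{shape} $\mu$ if it can be written as $\sum_lm_lu_l$. The points $u_l$ need not be distinct.

\begin{lemma}\label{lem:smoothing}
Let $A$ be admissible of degree $g$. Suppose that the fibers of $C_A$ over finitely many distinct points $x_i\in\CC^*$ have shapes $\mu_i$. Then there is a smooth theta general cover of genus $g$ that has profile $\mu_i$ over $x_i$ and is simply branched over the rest of $\CC^*$.
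\end{lemma}

\begin{proof}
Consider a point of $C_A\smallsetminus\{p,q\}$ at which $x$ is not a local isomorphism, lying over $x_0$. Translate $u$ so that it vanishes there. By Weierstrass preparation, the curve is locally given by a monic polynomial $w(x,u)$ with $w(x_0,u)=u^e$.

If $x_0$ is not one of the $x_i$, replace $w$ by $w+\varepsilon$. The result is smooth for general small $\varepsilon$.

If $x_0=x_i$, then $e=\sum_lm_l$, summed over the parts of $\mu_i$ placed at this point. For small $\delta\neq0$, replace $w$ by
\[
w_\delta+\varepsilon(x-x_0),\qquad\text{where}\quad w_\delta=w-u^e+\prod_l(u-l\delta)^{m_l}.
\]
For general small $\varepsilon$ this curve is smooth. Away from $x=x_0$, this follows from Sard's theorem applied to $w_\delta/(x-x_0)$. At the finitely many points with $x=x_0$, the derivative in $x$ is nonzero. The fiber over $x_0$ now has exactly the required multiplicities.

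We obtain smooth covers arbitrarily close to $C_A$, unchanged near $p$ and $q$. A second small deformation splits all other ramification over $\CC^*$ into simple branch points with distinct images. The resulting cover is theta general by Theorem~\ref{thm:every} and openness.
\end{proof}

\subsection{One special fiber at a time}
\begin{proposition}\label{prop:block}
Let $\mu$ be a partition of $k$ of index $R\geq1$. There is a smooth theta general cover of genus between $1$ and $R$ that has profile $\mu$ over $1$ and is simply branched over the rest of $\CC^*$.
\end{proposition}

\begin{proof}
The divisors of shape $\mu$ in $|\cN|\cong\PP^{k-1}$ form a closed subset of dimension $k-1-R$. Indeed, they depend on $k-R$ points of $X'$, subject to one condition in $\Pic^k(X')$. This subset must meet the $R$-dimensional linear space spanned by $\vartheta_0,\dots,\vartheta_R$. Hence there is a section
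\[
\sum_{j=a}^bc_j\theta(u+j/k),\qquad0\leq a\leq b\leq R,\quad c_ac_b\neq0,
\]
whose divisor has shape $\mu$. We have $b>a$, since $\theta$ has simple zeros.

Translating $u$ by $-a/k$ preserves the shape. The polynomial $A=\sum_{j=0}^{b-a}c_{a+j}y^j$ has degree less than $k$ and nonzero constant term, so it is admissible. The fiber of $C_A$ over $1$ has shape $\mu$, and Lemma~\ref{lem:smoothing} applies.
\end{proof}

\begin{lemma}\label{lem:elliptic}
There is a smooth theta general cover of genus $1$ that is simply branched over $\CC^*$ and has monodromy group $S_k$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:smoothing} to $A=1+y$. On $C_A\cong X$ the class of $q-p$ has order exactly $k$, and this persists on the deformed curve $C$.

Suppose that the cover factors as $C\to C'\to\PP^1$, with both degrees greater than one. The first map is ramified at $p$, so $C'$ is rational. The second map is totally ramified over $0$ and $\infty$, so $x$ is an $e$th power in $\CC(C)$ for some $e>1$. Then $(k/e)(q-p)$ is principal, a contradiction. The monodromy group is thus primitive. It contains a transposition, so it is $S_k$.
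\end{proof}

\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem~\ref{thm:A}]
Openness is part of Lemma~\ref{lem:segre}, so it suffices to construct one cover.

First we divide the profiles into three groups, with total indices at most $k-1$, $k-1$ and $g-1$. Under (ii), take $\{\mu_1\}$, $\{\mu_2\}$ and the rest. Under (i), if the total index is less than $k$, put every profile in the first group. Otherwise let $i$ be minimal with $R(\mu_1)+\dots+R(\mu_i)\geq k$, and take $\{\mu_1,\dots,\mu_{i-1}\}$, $\{\mu_i\}$ and the rest.

For each profile in the third group, take the cover given by Proposition~\ref{prop:block}. The genera of these covers add up to at most $g-1$. Add copies of the cover in Lemma~\ref{lem:elliptic} until the total is $g$; at least one copy is used. Gluing by Proposition~\ref{prop:glue}, we obtain a smooth theta general cover of genus $g$ with monodromy group $S_k$. Over $\CC^*$ it has the profiles of the third group and is otherwise simply branched. It is Segre general by Proposition~\ref{prop:theta}.

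Finally we break up the two totally ramified fibers. Add simple profiles to the first group until its total index is $k-1$. Any list of partitions of $k$ with total index $k-1$ is the list of profiles of a monic polynomial $h$ of degree $k$ over its finite critical values \cite{EKS}. Near $q$ our cover is $z\mapsto z^k$. Deform it to $z\mapsto\varepsilon^kh(z/\varepsilon)$, and do the same at $p$ with the second group. For small $\varepsilon\neq0$ the new cover lies in $\cH_{g,k}(\mu_1,\dots,\mu_n)$. It is Segre general by Lemma~\ref{lem:segre}.
\end{proof}

\begin{remark}
If $n\geq2$ and $g>(n-2)k$, there is a Segre general cover with the given profiles over \emph{any} given $n$ points, and simple branching elsewhere. Normalize the points to $0,\infty,x_3,\dots,x_n$. For $i\geq3$, choose a nonzero residue modulo $y^k-x_i$ that gives a fiber of shape $\mu_i$. The polynomials of degree at most $g$ with these residues are
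\[
A^0+B\prod_{i\geq3}(y^k-x_i),\qquad\deg B\leq g-(n-2)k,
\]
for a fixed $A^0$. For $c\notin\{x_i\}$, divisibility by $y^k-c$ imposes at least two conditions on $B$. So a general $B$ gives an admissible polynomial of degree $g$. Now use Lemma~\ref{lem:smoothing} and the last step of the proof above, placing the special critical value of $h$ at $0$.
\end{remark}

We end by showing that full monodromy alone does not imply \eqref{eq:JR} for a general member of a component of a ramification stratum.

\begin{example}\label{ex:failure}
Let $k\geq5$, and let $h$ be the multiple of $z^{k-1}(z-1)$ whose nonzero finite critical value is $1$. Its monodromy group is $S_k$. Pull it back along the double cover $t^2=(x-1)/(x-\lambda)$, for general $\lambda$, and normalize. We obtain a cover of the $t$-line with exactly four branch points, $\pm1$ and $\pm\lambda^{-1/2}$. Its profiles are
\[
(k),\quad(k),\quad(k-1,1),\quad(k-1,1).
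\]
The monodromy group is still $S_k$, because the double cover is branched at $\lambda$ and the Galois closure of $h$ is not. The cross-ratio of the four points varies with $\lambda$, so these covers are dense in a component of their stratum.

The source is the normalization of $w^2=(h(z)-1)(h(z)-\lambda)$, a hyperelliptic curve of genus $g=k-2\geq3$. Thus $W^1_2(C)$ is nonempty on the whole component, whereas $\rho_k(g,1,2)=\max\{2-g,2-k\}<0$.
\end{example}

\begin{thebibliography}{99}

\bibitem{Ag} D.~Aggarwal, \emph{Brill--Noether theory for totally ramified covers of the projective line}, arXiv:2604.26193.

\bibitem{AK} A.~Altman and S.~Kleiman, \emph{Compactifying the Picard scheme}, Adv. Math. 35 (1980).

\bibitem{At} M.~F.~Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London Math. Soc. (3) 7 (1957).

\bibitem{Ba} A.~Bayer, \emph{Wall-crossing implies Brill--Noether: applications of stability conditions on surfaces}, Proc. Sympos. Pure Math. 97.1, Amer. Math. Soc., 2018.

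\bibitem{BH} A.~Bud and R.~Haburcak, \emph{Pointed Hurwitz--Brill--Noether theory}, arXiv:2610.38023.

\bibitem{CPJ1} K.~Cook-Powell and D.~Jensen, \emph{Components of Brill--Noether loci for curves with fixed gonality}, Michigan Math. J. 71 (2022).

\bibitem{CPJ2} K.~Cook-Powell and D.~Jensen, \emph{Tropical methods in Hurwitz--Brill--Noether theory}, Adv. Math. 398 (2022).

\bibitem{EKS} A.~Edmonds, R.~Kulkarni and R.~Stong, \emph{Realizability of branched coverings of surfaces}, Trans. Amer. Math. Soc. 282 (1984).

\bibitem{FFR} G.~Farkas, S.~Feyzbakhsh and A.~Rojas, \emph{Hurwitz--Brill--Noether theory via K3 surfaces and stability conditions}, arXiv:2505.19890.

\bibitem{FT} G.~Farkas and N.~Tarasca, \emph{Du Val curves and the pointed Brill--Noether theorem}, Selecta Math. 23 (2017).

\bibitem{HM} J.~Harris and D.~Mumford, \emph{On the Kodaira dimension of the moduli space of curves}, Invent. Math. 67 (1982).

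\bibitem{JR} D.~Jensen and D.~Ranganathan, \emph{Brill--Noether theory for curves of a fixed gonality}, Forum Math. Pi 9 (2021).

\bibitem{KZ} I.~Krichever and A.~Zabrodin, \emph{Spin generalization of the Ruijsenaars--Schneider model, the non-abelian two-dimensionalized Toda lattice, and representations of the Sklyanin algebra}, Russian Math. Surveys 50 (1995).

\bibitem{Ku} Vik.~S.~Kulikov, \emph{Factorization semigroups and irreducible components of the Hurwitz space}, Izv. Math. 75 (2011).

\bibitem{LLV} E.~Larson, H.~Larson and I.~Vogt, \emph{Global Brill--Noether theory over the Hurwitz space}, Geom. Topol. 29 (2025).

\bibitem{La21} H.~Larson, \emph{A refined Brill--Noether theory over Hurwitz spaces}, Invent. Math. 224 (2021).

\bibitem{LaTrig} H.~Larson, \emph{Refined Brill--Noether theory for all trigonal curves}, Eur. J. Math. 7 (2021).

\bibitem{Lin25} F.~Lin, \emph{Resolving the singularities of splitting loci}, arXiv:2507.01233.

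\bibitem{Lin26} F.~Lin, \emph{Special line bundles on tetragonal curves}, arXiv:2611.08679.

\bibitem{Pf17} N.~Pflueger, \emph{Brill--Noether varieties of $k$-gonal curves}, Adv. Math. 312 (2017).

\bibitem{Pf26} N.~Pflueger, \emph{Transmission permutations and Demazure products in Hurwitz--Brill--Noether theory}, arXiv:2604.03895.

\bibitem{So} A.~Soucaris, \emph{The ampleness of the theta divisor on the compactified Jacobian of a proper and integral curve}, Compositio Math. 93 (1994).

\bibitem{Tr} A.~Treibich, \emph{Rev\^etements tangentiels et condition de Brill--Noether}, C. R. Acad. Sci. Paris S\'er. I Math. 316 (1993).

\bibitem{VV} R.~Vakil and S.~Vemulapalli, \emph{Tschirnhausen bundles of covers of the projective line}, arXiv:2410.22531.

\end{thebibliography}

\end{document}
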